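\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}
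\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Injectivity of theta operators in $p$-restricted weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be large compared to the Coxeter number. We prove that a mod $p$ automorphic form of $p$-restricted weight on a Hodge type Shimura variety is determined by its values on the zero-dimensional stratum of the flag Shimura variety. The only exceptions lie in an explicit family of weights, where Hasse invariants give counterexamples. We deduce a sharp injectivity theorem for the basic theta operators of Ortiz. It needs no genericity and no vanishing assumption, and for modular curves it gives Katz's range $0<k<p-1$. We also obtain a bound for arbitrary weights which is optimal up to a constant, and we prove that non-zero theta linkage maps from the lowest alcove to a $p$-restricted weight are generically injective. For $\GSp_4$ this confirms an expectation of Ortiz.
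\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the modular curve, since our results take the same shape. Let $f$ be a non-zero mod $p$ modular form of weight $0\le k<p-1$. Then $f$ is non-zero at some supersingular point, and Katz \cite{Ka2} deduced from this that $\theta f\neq0$ unless $k=0$. The Hasse invariant shows that both statements fail for $k=p-1$.

Ortiz \cite{Or1} generalized $\theta$ to all Shimura varieties of Hodge type. Let $X$ be the geometric special fiber of a smooth toroidal compactification of such a variety, with group $G$ and neat level hyperspecial at $p$. Let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and the Hodge parabolic, and let $M$ be the Levi of $P$. The flag Shimura variety $\pi:Y\to X$ carries line bundles $\LL(\nu)$, and the space of forms of weight $\lambda$ is
\[
\HH^0(X,\omega(\lambda))=\HH^0(Y,\LL(w_{0,M}\lambda)).
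\]
On $Y$ there is a \emph{basic theta operator} $\theta_\gamma$ for each positive root $\gamma$, and there are \emph{theta linkage maps} $\theta_{\lambda\uparrow\mu}$ between linked weights.

By \cite[Thms 1.1.2(6) and 1.1.5]{Or1}, the $\theta_\gamma$ and certain simple linkage maps are injective in $p$-restricted weight under three hypotheses. The weight must be generic, $G^{\mathrm{der}}$ must be simply connected, and a vanishing assumption on $\HH^0$ must hold \cite[\S2.8]{Or1}. In the Siegel case that assumption is a theorem of Koskivirta \cite{Ko}, and for $\GSp_4$ there are earlier results in \cite{Or2}. In this article we remove all three hypotheses and obtain the analogue of Katz's range.

\subsection{Main results}

By a \emph{factor} we mean a simple factor of $G^{\mathrm{ad}}_{\Fb}$. The Frobenius $\sigma$ permutes the factors. A root is \emph{compact} if it is a root of $M$, and a factor is compact if all its roots are. A non-compact factor has exactly one non-compact simple root. Let $h$ be the largest Coxeter number of a factor. \emph{Throughout the article we assume}
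\[
p>3h^5 .
\]
Recall that $\lambda$ is $p$-restricted, written $\lambda\in X_1(T)$, if $0\le\pair{\lambda}{\alpha}\le p-1$ for every simple root $\alpha\in\Delta$.

\begin{defn}
A weight $\lambda\in X_1(T)$ is \emph{exceptional} if there is a $\sigma$-orbit consisting of non-compact factors such that $\pair{\lambda}{\alpha}=p-1$ for the non-compact simple root $\alpha$ of every factor in the orbit.
\end{defn}

\subsubsection{The minimal stratum}
Let $Y_e\subset Y$ be the finite set of points where the Hodge flag equals the conjugate flag. For the modular curve it is the supersingular locus.

\begin{theorem}\label{thmA}
If $\lambda\in X_1(T)$ is not exceptional, the restriction map
\[
\HH^0(X,\omega(\lambda))\longrightarrow \HH^0(Y_e,\LL(w_{0,M}\lambda))
\]
is injective.
\end{theorem}

In the opposite direction, Ghitza \cite{Gh} showed that restriction of Siegel modular forms to the superspecial locus is surjective in large weights. Goldring and Koskivirta \cite[\S2.6]{GK2} showed that the reduction of a fixed characteristic zero form is non-zero on the minimal stratum for all large $p$. In Theorem \ref{thmA} the weight may be as large as $p$, and the form need not lift.

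\subsubsection{Basic theta operators}
For $\gamma\in\Phi^+$ let $\supp\gamma$ be the set of simple roots occurring in $\gamma$. If $\gamma$ is compact put $S^+(\gamma)=\emptyset$. Otherwise let $S^+(\gamma)$ consist of all simple roots of the factors containing $\sigma\gamma,\sigma^2\gamma,\dots$, up to and including the first compact one if there is one. Put
\[
S(\gamma)=\supp\gamma\cup S^+(\gamma).
\]
Let $r_\alpha(\lambda)\in\{0,\dots,p-1\}$ be the residue of $-\pair{w_{0,M}\lambda}{\alpha}$ modulo $p$, and let $\|\lambda\|=\max_{\beta\in\Phi}|\pair{\lambda}{\beta}|$.

\begin{theorem}\label{thmB}
Let $\gamma\in\Phi^+$, and consider $\theta_\gamma$ on $\HH^0(X,\omega(\lambda))$.
\begin{enumerate}
\item Let $\lambda\in X_1(T)$ be non-exceptional. If $r_\alpha(\lambda)\neq0$ for some $\alpha\in S(\gamma)$, then $\theta_\gamma$ is injective.
\item Let $\lambda\in X_1(T)$, and suppose that $\gamma$ is compact or that $S(\gamma)=\Delta$. If $r_\alpha(\lambda)=0$ for all $\alpha\in S(\gamma)$, then $\theta_\gamma$ is zero.
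\item Let $\lambda$ be arbitrary. If $p\,r_\alpha(\lambda)>2|\Phi^+|\,\|\lambda\|$ for some $\alpha\in S(\gamma)$, then $\theta_\gamma$ is injective.
\end{enumerate}
\end{theorem}

When $G^{\mathrm{ad}}$ is absolutely simple, (2) applies to every $\gamma$, so the theorem decides injectivity for every root and every non-exceptional $p$-restricted weight. For example, on Siegel modular forms every non-compact $\theta_\gamma$ is injective in each weight $(k_1,\dots,k_g)\ne0$ with
\[
0\le k_i-k_{i+1}\le p-1,\qquad 0\le k_g\le p-2 .
\]
Part (3) applies to weights of size up to a constant times $p^2$. It also covers an exceptional weight as soon as $r_\alpha(\lambda)\ge 2h|\Phi^+|$ for one $\alpha\in S(\gamma)$.

\begin{remark}[Sharpness]
Let $G^{\mathrm{der}}$ be simply connected, with fundamental weights $\varpi_\alpha$. The Hasse invariant $H_\alpha$ is a form of weight $p\sigma^{-1}\varpi_\alpha-w_{0,M}\varpi_\alpha$. It vanishes on $Y_e$ and is killed by every $\theta_\gamma$ \cite[\S\S4.1--4.2]{Or1}. Given any orbit of non-compact factors, the product of the $H_{\sigma\alpha}$ over its non-compact simple roots $\alpha$ has exceptional weight, and $r_{\sigma\alpha}=1$ for each of them. So Theorems \ref{thmA} and \ref{thmB}(1) are false without the exception. Similarly, for $r<p$ the weight of $H_\alpha^r$ has $r_\alpha(\lambda)=r$ and $\|\lambda\|\le2(p+1)r$, so (3) is optimal up to the constant.
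\end{remark}

\subsubsection{Theta linkage maps}
Let $\eta$ be the weight of the canonical bundle and $C_0$ the lowest alcove. Put $\Ver(\lambda)=U\g\otimes_{U\mathfrak p}W(\lambda+\eta)^\vee$, where $W(\cdot)$ denotes a dual Weyl module for $M$. A homomorphism $\Ver(\mu)\to\Ver(\lambda)$ of $(\g,P)$-modules induces an operator $\omega(\lambda+\eta)\to\omega(\mu+\eta)$, and all theta linkage maps on $X$ arise in this way \cite[\S5.2]{Or1}. As in \cite{Or1}, a weight is \emph{generic} if its pairing with each coroot is at distance more than $\epsilon$ from $p\mathbb Z$, for a sufficiently large $\epsilon$ depending only on $G_{\mathbb Q}$.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item Let $\alpha\in\Delta$ be non-compact and $\lambda\uparrow_{w_{0,M}\alpha}\mu$. Parts (1) and (3) of Theorem \ref{thmB} hold for $\theta_{\lambda\uparrow\mu}$, with $\lambda+\eta$ in place of $\lambda$ and $S^+(\alpha)$ in place of $S(\gamma)$.
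\item Let $\lambda\in C_0$ be generic and $\mu\in X_1(T)$. Every non-zero homomorphism $\Ver(\mu)\to\Ver(\lambda)$ induces an injection $\HH^0(X,\omega(\lambda+\eta))\to \HH^0(X,\omega(\mu+\eta))$.
\item Let $G=\GSp_4$, let $\lambda_0\in C_0$, and let $\lambda_1$ be its reflection in the upper wall of $C_0$. Write $\lambda_0+\eta=(k,l)$. Then $\theta_{\lambda_0\uparrow\lambda_1}$ is injective on $\HH^0(X,\omega(k,l))$ if $l\ne\frac{p+1}2$.
\end{enumerate}
\end{theorem}

For generic $\lambda_0$, part (3) is stated as an expectation in \cite[\S7.4]{Or1}. Our condition excludes just two weights $(k,l)$, namely $(\frac{p+1}2,\frac{p+1}2)$ and $(\frac{p+3}2,\frac{p+1}2)$. Injectivity does fail in the first when $p\equiv3\bmod 4$, see Remark \ref{fail}.

We do not decide the second weight, and we do not describe the kernels in exceptional weights. Nor do we know whether Theorem \ref{thmA} holds for $p\le3h^5$. The results of \cite{Or1} on generic weights are likewise empty for small $p$.

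\subsection{The methods}
The variety $Y$ has closed strata $Y_w$ indexed by the Weyl group. As in the work of Diamond--Kassaei \cite{DK} and Goldring--Koskivirta \cite{GK2}, we study a form $f$ by restricting it to these strata. Choose $w$ of minimal length with $f|_{Y_w}\ne0$. Using the fibers of $\pi$ and a version of the cyclic shifts of Deligne--Lusztig \cite{DL} and B\'edard \cite{Be}, we move $w$ to a minimal coset representative. We then expand $f$ on a Bott--Samelson resolution of $Y_w$. Its Taylor coefficients are sections of line bundles on the one-dimensional strata, and counting their zeros forces the weight to be exceptional unless $w=e$.

Near a point of $Y_e$ the theta operators degenerate to invariant vector fields on $G$, and their $p$th powers degenerate to translations on the other side. Injectivity then becomes a question about the leading term of $f$. For $\GSp_4$, the idea of testing theta operators at a superspecial point where the form does not vanish is due to Yamauchi \cite{Ya}.

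\subsection{Organization}
Section \ref{sec2} collects the geometric input. In Section \ref{sec3} we prove Theorem \ref{thmA}, in Section \ref{sec4} Theorem \ref{thmB}, and in Section \ref{sec5} Theorem \ref{thmC}.

\section{The flag Shimura variety}\label{sec2}

\subsection{Representation theoretic notation}
We work over $\Fb$ with the conventions of \cite{Or1}. The positive roots are those of $B$. Let $N,N^-$ be the unipotent radicals of $B$ and its opposite $B^-$. Let $x_\beta\in\g$ be the root vectors of a Chevalley basis and $u_\beta$ the root subgroups. For $K\subset\Delta$ let $P_K$ be the standard parabolic, $\mathfrak u_K$ its nilradical, and $W^K=\{u\in W:uK\subset\Phi^+\}$. A \emph{line of type $\alpha$} is a fiber of $G/B\to G/P_{\{\alpha\}}$. All factors are classical, so $\|\beta\|=2$ for every root $\beta$.

Put
\[
\tau=w_{0,M}w_0\sigma^{-1},\qquad J=\tau^{-1}\Delta_M=-\sigma w_0\Delta_M\subset\Delta .
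\]
The automorphism $\tau$ has finite order and preserves $\|\cdot\|$. Since $w_{0,M}$ takes a non-compact simple root to the highest root of its factor, we have
\begin{equation}\label{tau}
\begin{aligned}
\alpha\in\Delta\setminus J&\implies -\tau\alpha\text{ is the highest root of the factor of }\sigma^{-1}\alpha,\\
\alpha\in\Delta\setminus \Delta_M&\implies -\tau^{-1}\alpha\text{ is the highest root of the factor of }\sigma\alpha.
\end{aligned}
\end{equation}
Given a weight $\lambda$ we always write
\[
\kappa=w_{0,M}\lambda,\qquad \chi=-\tfrac1p\tau^{-1}\kappa=-\tfrac1p\sigma w_0\lambda .
\]
Thus $p\chi$ is the image of $\lambda$ under a diagram automorphism which takes $\Delta_M$ to $J$. If $\lambda\in X_1(T)$, then $\chi$ is dominant and $\|\chi\|<h$.

\subsection{The two flags}
Let $\PP\to X$ be the de Rham $P$-torsor, viewed as a right torsor, so that $Y=\PP/B$ and $\LL(\nu)=\PP\times^B\nu$. The associated $G$-torsor on $Y$ has two reductions to $B$: the \emph{Hodge flag} $\PP$ and the \emph{conjugate flag} $\PP'$. The latter extends over the boundary by \cite[Thm I.2.5]{GK1}. Put $\LL'(\nu)=\PP'\times^B\nu$. We use the following standard facts, for which see \cite[\S\S2.5, 2.6, 3.3]{Or1}.

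\begin{enumerate}
\item[(P1)] (Kodaira--Spencer) The Gauss--Manin connection is flat with logarithmic poles. Its connection form restricts to an isomorphism $\vartheta:T_{\PP}(-\log)\to\g\otimes\OO_{\PP}$.
\item[(P2)] (Cartier) The conjugate flag is horizontal. There are isomorphisms $\LL'(\nu)\cong\LL(\tau\nu)^p$ under which $p$th powers are horizontal. On a fiber of $\pi$, the conjugate flag is obtained from the Hodge flag by a Frobenius isogeny from $M$ to the Levi of $P_J$. This takes lines of type $\tau\alpha$ to lines of type $\alpha$, for $\alpha\in J$.
\item[(P3)] (\cite[Thm 3.2]{Ka1}) The $p$-curvature $\psi$ is the Frobenius pullback of the Kodaira--Spencer map $T_Y\to\PP\times^B\g/\mathfrak p$, followed by an isomorphism onto $\PP'\times^B\mathfrak u_J$. In suitable frames this isomorphism is equivariant for the isogeny in (P2), and sends $x_{-\beta}$ to a non-zero multiple of $x_{-\tau^{-1}\beta}$.
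\item[(P4)] (\cite{MP}) A power of the Hodge line bundle is the pullback of an ample bundle on the minimal compactification. The map from $X$ to that compactification is an open immersion on the interior, and takes boundary to boundary.
\end{enumerate}

Choose a local section $c$ of $\PP'$ and write the points of $\PP$ as $c\cdot g$. This defines a local $B$-equivariant map $g:\PP\to G$. Since $\PP'$ is horizontal,
\begin{equation}\label{conn}
\vartheta=g^{-1}dg+\Ad(g^{-1})A,\qquad A\in\mathfrak b\otimes\Omega^1_Y(\log).
\end{equation}

\subsection{The strata}
Let $Y_w^\circ\subset Y_w$ be the subschemes where $g^{-1}$ lies in $BwB$ and in its closure. On $Y_w^\circ$ we have $\LL'(\nu)\cong\LL(w\nu)$. The next lemma is well known, at least away from the boundary.

\begin{lemma}\label{strata}
The map $Y\to[B\backslash G/B]$ is smooth. Each $Y_w$ is normal of dimension $\ell(w)$, with $Y_w^\circ$ dense. The finite set $Y_e$ lies in the interior, and it meets every component of every $Y_w$.
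\end{lemma}

\begin{proof}
By (P1) and \eqref{conn}, the image of the logarithmic tangent space under $dg$ spans $T_gG$ together with $\mathfrak bg$. So the map is smooth. Its restriction to each boundary divisor is also smooth, because logarithmic vector fields are tangent to that divisor. Schubert varieties are normal \cite[II.14.15]{Ja}, so $Y_w$ is normal of dimension $\ell(w)$, and its intersection with the boundary has smaller dimension.

Let $Z$ be a component of $Y_w$. Choose $u$ of minimal length such that $Y_u^\circ$ meets $Z$. Then $Z$ contains a component $Z'$ of $Y_u$, which is proper and lies in $Y_u^\circ$. On $Z'$ all the bundles $\LL(p\tau\nu-u\nu)$ are trivial. As $p\tau-u$ is invertible over $\mathbb Q$, every $\LL(\nu)$ is torsion on $Z'$. Since $Z'$ meets the interior, (P4) puts it in a fiber of $\pi$, where some $\LL(\nu)$ is ample. So $Z'$ is a point and $u=e$.
\end{proof}

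Write $[\nu]\in\operatorname{Pic}(Y)_{\mathbb Q}$ for the class of $\LL'(-\nu)$, extended $\mathbb Q$-linearly in $\nu$. Then $\LL(-\nu)$ has class $[\tau^{-1}\nu/p]$, and $\LL(\kappa)$ has class $[\chi]$.

Let $C$ be a component of the curve $Y_{s_\alpha}$, and put $d_\alpha(\nu)=\deg_C[\nu]/\#(C\cap Y_e)$. Chevalley's formula gives $\LL'(-\nu)\otimes\LL(s_\alpha\nu)\cong\OO(\pair{\nu}{\alpha}Y_e)$ on $C$. Hence
\begin{equation}\label{deg}
d_\alpha(\nu)=\pair{\nu}{\alpha}+\tfrac1p\,d_\alpha(\tau^{-1}s_\alpha\nu),\qquad |d_\alpha(\nu)|\le\tfrac p{p-1}\|\nu\| .
\end{equation}
The bound follows by iterating the equality. The same iteration shows that $d_\alpha$ does not depend on $C$.

\section{Restriction to the minimal stratum}\label{sec3}

\subsection{The fibers of $\pi$}
The following lemma is the geometric form of a result of Wong and Jantzen on Weyl modules restricted to finite groups of Lie type, see \cite[Ch.~5]{Hu1}. We include a proof.

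\begin{lemma}\label{rational}
Let $\mathcal B$ be the flag variety of a semisimple group over $\F_p$, with Frobenius $F$. Let $\mathcal M$ be a line bundle on $\mathcal B_{\Fb}$ of degree less than $p$ on lines of every type. Then no non-zero section of $\mathcal M$ vanishes on $\mathcal B^F$.
\end{lemma}

\begin{proof}
Identify an $F$-stable big cell with a maximal unipotent subgroup $V$, and grade $\OO(V)$ by height. Then $\HH^0(\mathcal M)$ is a graded subspace of $\OO(V)$ stable under left translations. If some non-zero section vanishes on $V^F$, there is one which is also invariant under the $p$-group $V^F$. By Lang's theorem it has the form $q(v^{-1}F(v))$, with $q$ non-constant.

Since $F^*$ multiplies degrees by $p$, the top homogeneous part of this function is $q_{\mathrm{top}}(F(v))$. This is a non-constant $p$th power, and it is again a section of $\mathcal M$. Its divisor is $pD+D'$ with $D,D'$ effective and $D\ne0$. Effective divisors on $\mathcal B$ are nef, and $D$ has positive degree on some line. So $\mathcal M$ has degree at least $p$ on that line, a contradiction.
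\end{proof}

\begin{prop}\label{shift}
Let $\lambda\in X_1(T)$ and $0\ne f\in \HH^0(Y,\LL(\kappa))$. Let $\Sigma$ be the set of elements of minimal length in $\{w:f|_{Y_w}\neq0\}$. Then $\Sigma$ meets $W^J$.
\end{prop}

\begin{proof}
The bundle $\LL(\kappa)$ has degree less than $p$ on all lines in the fibers of $\pi$. We first show that
\begin{equation}\label{cyc}
w\in\Sigma,\quad\alpha\in J,\quad ws_\alpha<w\quad\implies\quad s_{\tau\alpha}ws_\alpha\in\Sigma .
\end{equation}
Choose $z\in Y_w^\circ$ with $f(z)\ne0$, and let $\Lambda$ be the line of type $\tau\alpha$ through $z$. Along $\Lambda$ the conjugate flag runs through a line of type $\alpha$ by a purely inseparable map of degree $p$. One flag on that line is in position $ws_\alpha$ relative to the Hodge flag of $z$. Its preimage $\Lambda_0\subset\Lambda$ is a subscheme of length $p$, so $f|_{\Lambda_0}\neq0$. On $\Lambda_0$ the conjugate flag is constant, and the Hodge flag stays in a line of type $\tau\alpha$. Hence $\Lambda_0\subset Y_{w'}$ as schemes, where $w'$ is the longer of $ws_\alpha$ and $s_{\tau\alpha}ws_\alpha$. So $f|_{Y_{w'}}\ne0$, and the minimality of $\ell(w)$ gives \eqref{cyc}.

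Now write the elements of $\Sigma$ as $ua$ with $u\in W^J$ and $a\in W_J$, and choose one with $\ell(a)$ minimal. Suppose $a\neq e$. Choose a reduced word for $a$ and apply \eqref{cyc} to its last letter $s_\alpha$. By Deodhar's lemma, either $s_{\tau\alpha}u\in W^J$, or $s_{\tau\alpha}u=us_{\alpha'}$ with $\alpha'=u^{-1}\tau\alpha\in J$. The first case contradicts the choice of $a$. So we get an element of $\Sigma$ with the same $u$, whose word has lost its last letter $s_\alpha$ and gained the first letter $s_{\alpha'}$. Repeat this indefinitely, and let $K\subset J$ be the set of all roots whose reflections appear in the words. Every letter eventually reaches the end, so $u^{-1}\tau K\subset K$. Thus $\tau K=uK$ and $a\in W_K$.

Choose $z\in Y^\circ_{ua}$ with $f(z)\neq0$, and a frame in which its two flags are $B$ and $uaB$. Let $\mathcal B$ be the fiber of $Y\to\PP/P_{\tau K}$ through $z$, and let $L$ be the Levi of $P_{\tau K}$. Along $\mathcal B$ the Hodge flag runs through $LB/B$, and the conjugate flag through $uP_K/B=LuB/B$. Both are the flag variety of $L$. By (P2), the map from the first to the second is the Frobenius of an $\F_p$-structure on $L^{\mathrm{ad}}$. At a fixed point the flags are $lB$ and $luB$ for some $l\in L$, so the fixed points lie in $Y_u$. Lemma \ref{rational} gives $f|_{Y_u}\neq0$, which contradicts $ua\in\Sigma$.
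\end{proof}

\subsection{Taylor expansions along the one-dimensional strata}\label{taylor}
In this subsection $\lambda$ is arbitrary. Let $f\in \HH^0(Y,\LL(\kappa))$ with $f|_{Y_w}\ne0$, and fix a reduced word $w=s_1\cdots s_n$, where $s_j=s_{\alpha_j}$.

Let $Z\to Y_w$ be the Bott--Samelson resolution. It classifies chains of flags $F_0,\dots,F_n$ from the Hodge flag to the conjugate flag, with $F_{j-1}$ and $F_j$ on a line of type $\alpha_j$. By Lemma \ref{strata}, $Z$ is smooth and the divisors $D_j=\{F_{j-1}=F_j\}$ have normal crossings. Their intersection is $Y_e$, and $C_j=\bigcap_{i\neq j}D_i$ is $Y_{s_j}$. The normal bundle of $D_i$ is the bundle of weight $-\alpha_i$ attached to $F_i$. Therefore
\begin{equation}\label{normal}
\OO(D_i)|_{C_j}=[\tau^{-1}\alpha_i/p]\quad(i<j),\qquad \OO(D_i)|_{C_j}=[\alpha_i]\quad(i>j).
\end{equation}

At each point of $Y_e$, expand $f$ in local equations of $D_1,\dots,D_n$. Let $\NN\subset\mathbb N^n$ be the set of vectors which are componentwise at least some exponent occurring at some point. It does not depend on the local equations or trivializations, and it is non-empty by Lemma \ref{strata}. Let $m\in\NN$ be obtained by minimizing $m_n$ first, then $m_{n-1}$, and so on. Put
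\[
\nu_j=\chi-\sum_{i>j}m_i\alpha_i\qquad(0\le j\le n).
\]

\begin{lemma}\label{curve}
For each $j\geq1$ there is $\beta_j=\sum_{i<j}m_i'\alpha_i$, with $0\le m_i'\le m_i$, such that
\[
m_j\le\pair{\nu_j}{\alpha_j}+\tfrac1p\,d_{\alpha_j}\big(\tau^{-1}(s_j\nu_j-\beta_j)\big).
\]
\end{lemma}

\begin{proof}
Project $\NN$ by forgetting the $j$th coordinate. Choose a componentwise minimal element $(m_i')_{i\ne j}$ of the image with $m_i'\le m_i$ for all $i\ne j$. By the choice of $m$ we have $m_i'=m_i$ for $i>j$, and every lift of $(m_i')$ to $\NN$ has $j$th coordinate at least $m_j$.

Consider the Taylor coefficients of $f$ along $C_j$. Those with exponent componentwise below $(m_i')$ and different from it vanish. Indeed, by induction each is a section of a line bundle on $C_j$ which is zero near $Y_e$, and every component of $C_j$ meets $Y_e$. So the coefficient with exponent $(m_i')$ is a well-defined section of $\LL(\kappa)(-\sum_{i\ne j}m_i'D_i)|_{C_j}$. It is non-zero on some component, and it vanishes to order at least $m_j$ at every point of $Y_e$. By \eqref{normal} this gives $m_j\le d_{\alpha_j}(\nu_j-\tau^{-1}\beta_j/p)$. Now apply \eqref{deg}.
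\end{proof}

Let $n_0$ be the largest number of positive roots in a factor. Then $n_0\le h^2/2$, so $p>12n_0^2h$. Sum the $m_j$ over the letters belonging to each factor, and let $|m|$ be the largest of these sums. Put
\[
\varepsilon=\frac{\|\chi\|+2|m|}{p-1},\qquad\text{so that}\qquad \|s_j\nu_j-\beta_j\|\le(p-1)\varepsilon\quad\text{for all }j.
\]

\begin{prop}\label{polytope}
We have $(2n_0+1)\varepsilon\le\|\chi\|/h$, and $m_j\le2\|\chi\|$ for all $j$. Moreover $\|\nu_0-\nu_0'\|\le2n_0\varepsilon$ for some $\nu_0'$ in the convex hull of $\{w'\chi:w'\le w\}$.
\end{prop}

\begin{proof}
Lemma \ref{curve} and \eqref{deg} give $0\le m_j\le\pair{\nu_j}{\alpha_j}+\varepsilon$. Hence there is $c_j\in[0,1]$ with
\[
\nu_j-\max(0,m_j-\varepsilon)\,\alpha_j=(1-c_j)\nu_j+c_js_j\nu_j .
\]
Define $\nu_n'=\chi$ and $\nu'_{j-1}=(1-c_j)\nu_j'+c_js_j\nu_j'$. These points lie in the stated convex hull, so $\|\nu_j'\|\le\|\chi\|$. In passing from $j$ to $j-1$, the difference $\nu_j-\nu_j'$ changes only in the factor of $\alpha_j$, and there its norm grows by at most $2\varepsilon$. This proves the last claim.

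It also gives $m_j\le\|\chi\|+(2i+1)\varepsilon$, where $i<n_0$ is the number of later letters in the same factor. Summing, $|m|\le n_0\|\chi\|+n_0^2\varepsilon$, and therefore
\[
(p-1-2n_0^2)\,\varepsilon\le(2n_0+1)\|\chi\| .
\]
Since $p-1-2n_0^2\ge10n_0^2h\ge(2n_0+1)^2h$, the first claim follows. The bound on $m_j$ is then immediate.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Let $\lambda\in X_1(T)$, and let $f\ne0$ vanish on $Y_e$. By Proposition \ref{shift} there is $u\in W^J$, $u\neq e$, such that $f$ is non-zero on $Y_u$ and zero on all strata of smaller dimension. Let $\alpha$ be any simple root with $u\alpha<0$, so that $\alpha\notin J$. We claim the following.
\begin{itemize}
\item[($*$)] We have $\pair{p\chi}{\alpha}=p-1$, and the factor of $\sigma^{-1}\alpha$ contains a simple root $\alpha'$ with $u\alpha'<0$.
\end{itemize}
Applying $(*)$ repeatedly, every factor in the orbit of $\alpha$ has a simple root outside $J$ on which $p\chi$ takes the value $p-1$. This says that $\lambda$ is exceptional.

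To prove $(*)$, apply \S\ref{taylor} to a reduced word for $u$ ending in $s_\alpha$. Since $D_n$ maps to $Y_{us_\alpha}$, we have $m_n\ge1$. By \eqref{tau}, $\delta=-\tau\alpha$ is the highest root of the factor of $\sigma^{-1}\alpha$. Put $\nu=s_\alpha\chi-\beta_n$. Lemma \ref{curve} for $j=n$, together with \eqref{deg}, gives
\[
p\le\pair{p\chi}{\alpha}+d_\alpha(\tau^{-1}\nu)\le\pair{p\chi}{\alpha}-\pair{\nu}{\delta}+\varepsilon .
\]
As $\pair{\chi}{\alpha}<1\le m_n$, the difference $\nu-\nu_0$ is a non-negative combination of simple roots. So is $w'\chi-u\chi$ for $w'\le u$, because $\chi$ is dominant. Since $\delta$ is dominant, Proposition \ref{polytope} yields
\[
\pair{\nu}{\delta}\ge\pair{\nu_0}{\delta}\ge\pair{u\chi}{\delta}-2n_0\varepsilon .
\]
Put $\gamma=-u^{-1}\delta$. Using $(2n_0+1)\varepsilon\le\|\chi\|/h<1$ we obtain
\begin{equation}\label{key}
p-1<\pair{p\chi}{\alpha}+\pair{\chi}{\gamma}.
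\end{equation}
The first term on the right is at most $p-1$, so $\gamma$ is a positive root.

We show that $\gamma$ is simple. Let $(\ ,\ )$ be a $W$-invariant inner product. For $\beta\in J$ we have $(\gamma,\beta)=-(\delta,u\beta)\le0$, so $\gamma$ is not a sum of roots in $J$. The factor of $\gamma$ therefore has a simple root $\alpha'\notin J$. It is unique and has coefficient one in the highest root, so $\gamma-\alpha'$ is a sum of roots in $J$. Thus $(\gamma,\gamma)\le(\gamma,\alpha')$. As $\gamma$ is a long root, this forces $\gamma=\alpha'$.

Now $u\alpha'=-\delta<0$. Also $\pair{\chi}{\gamma}<1$, so \eqref{key} shows that the integer $\pair{p\chi}{\alpha}$ exceeds $p-2$. This proves $(*)$ and the theorem. \qed

\section{The basic theta operators}\label{sec4}

\subsection{Theta operators as vector fields}
We now work over the interior. For $x\in\g$ let $\tilde x=\vartheta^{-1}(x)$. By flatness these vector fields define an action $u\mapsto\tilde u$ of $U\g$ on $\OO_{\PP}$. Likewise a section $\xi$ of the adjoint bundle on $Y$, written in the frame $c$, gives a $B$-invariant vector field $\tilde\xi=\vartheta^{-1}(\Ad(g^{-1})\xi)$. A section of $\LL(\kappa)$ is a function $f$ on $\PP$ with $f(qb)=\kappa(b)^{-1}f(q)$.

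The correspondence of \cite[\S3.2]{Or1} between Verma modules and differential operators is given in degree one by the Gauss--Manin connection and the Kodaira--Spencer isomorphism, and it respects composition. In our language it is the action $u\mapsto\tilde u$. So the theta linkage map attached to a singular vector $u\in U\mathfrak n^-$ is $f\mapsto\tilde uf$.

Over $Y_{w_0}^\circ$, the frames adapted to both flags form the $T$-torsor $\TT=g^{-1}(Bw_0)$. Up to sign and a product of Hasse invariants, which commute with all the $\theta_\gamma$, we have
\[
\theta_\gamma f=(\tilde x_{-\gamma}f)|_{\TT},
\]
see \cite[\S4.2]{Or1}. By \eqref{conn} the field $\tilde x_{-\gamma}$ is tangent to $\TT$. Hence $\theta_\gamma^if=0$ if and only if $\tilde x_{-\gamma}^if$ vanishes on $\TT$.

\begin{lemma}\label{pth}
Let $V=\tilde x_{-\gamma}^{\,p^n}$ with $n\geq 0$. Then $\vartheta(V^p)=-\psi(V)$.
\end{lemma}

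\begin{proof}
In the tautological frame on $\PP$ we have $\nabla_V=V+\vartheta(V)$. Suppose that $V$ kills $\vartheta(V)$ and that $\vartheta(V)^{[p]}=0$. Then $\nabla_V^p=V^p$, so $\psi(V)=\nabla_V^p-\nabla_{V^p}=-\vartheta(V^p)$. Both conditions are clear for $n=0$. For $n>0$, induction shows that $\vartheta(V)$ is a value of $-\psi$. It is therefore horizontal, which gives $V\vartheta(V)=-[\vartheta(V),\vartheta(V)]=0$. It also lies in a conjugate of the abelian nilradical $\mathfrak u_J$, so its $p$th power is zero.
\end{proof}

\subsection{Leading terms}\label{leading}
Fix $y\in Y_e$. At $y$ we have $g\in B$, so (P1) and \eqref{conn} show that $g$ is \'etale along the fiber over $y$. We use it to pull back the coordinates $t_\beta$, $\beta\in\Phi^+$, of $N^-=\prod u_{-\beta}(t_\beta)\subset G/B$. We also pull back the vector fields $L_x$ and $R_x$ on $G$ whose values at $g$ are $xg$ and $gx$.

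Conjugation by $\rho^\vee$ grades the functions, forms and vector fields on $N^-B$. We normalize the grading so that $t_\beta$ has degree $\hgt\beta$. For every root $\beta$ the fields $L_{x_\beta}$ and $R_{x_\beta}$ then have degree $\hgt\beta$, and we give $x_\beta$ the same degree. Expand in $\Fb[[t_\beta]]\otimes\OO(B)$. A non-zero rational function, vector field or $\g$-valued function $\xi$ near the fiber over $y$ acquires an order $v_y(\xi)$ and a homogeneous leading term $\ini\xi$, which is defined on $G$. For a section $f$ of $\LL(\kappa)$ which is non-zero near $y$,
\[
\ini f=f_0\,\phi_\kappa,\qquad \phi_\kappa(n^-b)=\kappa(b)^{-1},
\]
where $f_0\in\OO(N^-)$ is homogeneous of degree $v_y(f)$.

\begin{lemma}\label{order}
Let $f$ be a non-zero form of any weight $\lambda$. Then $v_y(f)\le2|\Phi^+|\,\|\lambda\|/p$ for some $y\in Y_e$.
\end{lemma}

\begin{proof}
Apply \S\ref{taylor} with $w=w_0$, and let $y$ be a point where the exponent $m$ occurs. Near $y$ the resolution has coordinates $z_j$ in which the Hodge flag is $u_{-\alpha_n}(z_n)\cdots u_{-\alpha_1}(z_1)B$. So $t_\beta$ is homogeneous of degree $\hgt\beta$ in the $z_j$, and $v_y(f)\le\sum m_j$. Now use Proposition \ref{polytope}.
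\end{proof}

Put $\psi_\beta=\psi(\partial/\partial t_\beta)$, written in the frame $c$.

\begin{lemma}\label{fields}
\begin{enumerate}
\item We have $\ini\tilde x_\beta=R_{x_\beta}$ and $\ini\tilde\xi=L_{\ini\xi}$.
\item If $\beta$ is non-compact, then $\ini\psi_\beta$ is a non-zero constant multiple of $x_{-\tau^{-1}\beta}$. If $\beta$ is compact, then $v_y(\psi_\beta)>p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $A$ has positive order, since $\mathfrak b$ has non-negative degrees and each $dt_\beta$ has positive degree. By \eqref{conn} we have $\tilde x=R_x-L_{A(\tilde x)}$ and $\tilde\xi=L_\xi-L_{A(\tilde\xi)}$. This proves (1).

The section $\psi_\beta$ is horizontal, that is, $d\psi_\beta=-[A,\psi_\beta]$. So $d(\ini\psi_\beta)=0$, and the coefficients of $\ini\psi_\beta$ are $p$th powers. The degrees of $\mathfrak u_J$ lie between $1$ and $h-1$. Hence either $\psi_\beta(y)=0$ and $v_y(\psi_\beta)>p$, or $\ini\psi_\beta$ is the lowest homogeneous part of $\psi_\beta(y)$. Part (2) now follows from (P3), because a change of frame acts through $B$.
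\end{proof}

Identify $N$ with the open cell $N\dot w_0B/B$. The field $R_{x_{-\gamma}}$ is tangent to $N\dot w_0$, where it defines a left invariant derivation $\partial_\gamma$ of $\OO(N)$. We apply $\partial_\gamma$ to rational sections of line bundles on $G/B$ by restricting them, as functions on $G$, to $N\dot w_0$. If $\delta$ is a highest root, then $x_\delta$ is central in $\mathfrak n$, so $L_{x_\delta}$ is a non-zero multiple of $\partial_\delta$.

\begin{lemma}\label{model}
Let $f_0\in\OO(N^-)$ be non-zero and homogeneous, with $\partial_\gamma(f_0\phi_\kappa)=0$. Let $\alpha\in\supp\gamma$, and let $e_\alpha$ be the degree in $t$ of $f_0(n^-u_{-\alpha}(t))$ for general $n^-$. Then $0\le e_\alpha\le\deg f_0$ and $e_\alpha\equiv-\pair{\kappa}{\alpha}\bmod p$.
\end{lemma}

\begin{proof}
The inequality follows from homogeneity. For the congruence we may assume that $G$ is semisimple and simply connected. Let $v$ be a highest weight vector of the simple module of highest weight $\varpi_\alpha$, and $v^*$ the dual vector. The function $q(g)=\langle v^*,gv\rangle$ cuts out the prime divisor $\overline{B^-s_\alpha B}/B$, which meets the open cell. Along this divisor $f_0\phi_\kappa$ has order $a=-\pair{\kappa}{\alpha}-e_\alpha$.

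We have $x_{-\gamma}v\ne0$, since $\pair{\varpi_\alpha}{\gamma}\not\equiv0\bmod p$. Hence $\partial_\gamma q(n)=\langle v^*,n\dot w_0x_{-\gamma}v\rangle$ is non-zero. It has smaller height than $q$ in $\OO(N)$, so it is not divisible by $q$. The logarithmic derivative of $f_0\phi_\kappa$ is $a\,\partial_\gamma q/q$ plus a term regular along the divisor. It can only vanish if $p\mid a$.
\end{proof}

\begin{prop}\label{kernel}
Let $f$ be a form of weight $\lambda$ which is non-zero near $y$.
\begin{enumerate}
\item If $\theta_\gamma f=0$, then $r_\alpha(\lambda)\le v_y(f)$ for all $\alpha\in\supp\gamma$.
\item If $\theta^p_\gamma f=0$, then $r_\alpha(\lambda)\le v_y(f)$ for all $\alpha\in S^+(\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
The condition $g\in N\dot w_0$ defines a rational section of $\PP\to Y$ contained in $\TT$. Let $\xi_n$ be the rational section of the adjoint bundle such that $\tilde\xi_n=\tilde x_{-\gamma}^{\,p^n}$ along it. If $\theta_\gamma^{p^n}f=0$, then $\tilde\xi_nf=0$, and so $L_{\ini\xi_n}(\ini f)=0$.

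Put $\gamma_0=\gamma$. For $n\ge1$ let $\gamma_n$ be the highest root of the factor of $\sigma^n\gamma$. By Lemma \ref{model} it suffices to prove the following: if $\gamma_0,\dots,\gamma_{n-1}$ are non-compact, then $L_{\ini\xi_n}$ is a non-zero rational function times $\partial_{\gamma_n}$.

This holds for $n=0$, because $\xi_0=\Ad(g)x_{-\gamma}$, with $g\in N\dot w_0$, is homogeneous. Suppose that it holds for $n$ and that $\gamma_n$ is non-compact. Let $\alpha$ be the non-compact simple root in $\supp\gamma_n$, and put $a=v_y(\xi_n)$. By Lemma \ref{pth},
\[
\xi_{n+1}=-\sum_{\beta\in\Phi^+}(\tilde\xi_nt_\beta)^p\,\psi_\beta .
\]
Here $v_y(\tilde\xi_nt_\beta)\ge a+\hgt\beta$, with equality exactly when $\partial_{\gamma_n}t_\beta\neq0$. Equality holds for $\beta=\alpha$, by Lemma \ref{model} with $\kappa=0$ and $f_0=t_\alpha$. By Lemma \ref{fields}(2) and \eqref{tau}, the term $\beta=\alpha$ has order
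\[
p(a+1)+\hgt\gamma_{n+1}<p(a+2),
\]
and its leading term is a function times $x_{\gamma_{n+1}}$.

Every other term has order greater than $p(a+2)$. Indeed, if $\beta$ is not simple or lies in another factor, then $v_y(\tilde\xi_nt_\beta)\ge a+2$. If $\beta$ is simple and compact, then $v_y(\psi_\beta)>p$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $f\neq0$ with $\theta_\gamma f=0$. By Proposition \ref{kernel}, $r_\alpha(\lambda)\le v_y(f)$ for all $\alpha\in S(\gamma)$ and all $y\in Y_e$. In case (1), Theorem \ref{thmA} provides $y$ with $v_y(f)=0$. In case (3) we use Lemma \ref{order}. Both contradict the hypothesis.

For (2), suppose first that $\gamma$ is compact. For $\alpha\in\supp\gamma$ we have $0\le-\pair{\kappa}{\alpha}<p$, so these numbers are zero. Every form is then pulled back from $\PP/P_{\supp\gamma}$, and is killed by $\tilde x_{-\gamma}$.

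If $S(\gamma)=\Delta$, then $\lambda$ is a character of $G$, so $\LL(\lambda)=\LL'(\lambda)$. Iterating (P2) gives $\LL(\lambda)\cong\LL(\lambda)^{p^n}$ for some $n\ge1$, with $p$th powers horizontal. This bundle is torsion, so on each component a form $f$ is a constant multiple of $f^{p^n}$. Thus $f$ is horizontal and $\theta_\gamma f=0$. \qed

\section{Theta linkage maps}\label{sec5}

The map in Theorem \ref{thmC}(1) is $\tilde x_{-\alpha}^{\,i}$ for some $i\le p$ \cite[\S5.1]{Or1}. Its kernel lies in that of $\theta_\alpha^p$, so this part follows from Proposition \ref{kernel}(2) exactly as above.

\subsection{A criterion}
Let $\mathcal S=\Sym\mathfrak u_P^-\subset U\g$. A form $f$ of weight $\lambda+\eta$ defines a $(\g,P)$-map $\Ver(\lambda)\to\OO(\PP)$. It is killed by the operator attached to $j:\Ver(\mu)\to\Ver(\lambda)$ exactly when this map factors through $\operatorname{coker}j$. In this section $\kappa=w_{0,M}(\lambda+\eta)$.

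\begin{lemma}\label{criterion}
Suppose that $\lambda+\eta\in X_1(T)$ is not exceptional, and that the operator attached to $j$ is not injective on global sections. Let $z\in\mathcal S$ be a non-zero $T$-eigenvector of degree $n<p/h$ such that $z^p$ kills $\operatorname{coker}j$. Then $L_{z'}\phi_\kappa=0$, where $0\ne z'\in\Sym^n\mathfrak u_J$ is the image of $z$ under the $p$-linear isomorphism $x_{-\beta}\mapsto\ini\psi_\beta$ at a suitable point of $Y_e$.
\end{lemma}

\begin{proof}
Let $f\ne0$ be in the kernel, so that $\tilde z^pf=0$. By Theorem \ref{thmA} there is $y\in Y_e$ at which, after scaling, $\ini f=\phi_\kappa$. Lemma \ref{pth} gives
\[
\tilde x_{-\beta}^{\,p}=-\sum_{\beta'}(\tilde x_{-\beta}t_{\beta'})^p\,\tilde\psi_{\beta'} .
\]
The coefficients are $p$th powers, so they commute with all vector fields. On the slice $g\in N^-$ they are congruent to $\delta_{\beta\beta'}$ modulo terms of order at least $p$. Write $z=\sum a_{\beta_1\dots\beta_n}x_{-\beta_1}\cdots x_{-\beta_n}$. We conclude that the section
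\[
\sum a_{\beta_1\dots\beta_n}^p\,\tilde\psi_{\beta_1}\cdots\tilde\psi_{\beta_n}f
\]
has order at least $p$. The number $\sum_i\hgt(-\tau^{-1}\beta_i)<nh<p$ is the same for every monomial of $z$. By Lemma \ref{fields}, the homogeneous part of the section in that degree is $L_{z'}\phi_\kappa$.
\end{proof}

\subsection{The lowest alcove}
\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Here ``bounded'' means bounded in terms of the root system. Let $j\ne0$ and $Q=\operatorname{coker}j$. It suffices to find $z$ of bounded degree as in Lemma \ref{criterion}. Indeed, $\phi_\kappa$ is a lowest weight vector for left translations. In bounded height, the Shapovalov determinant \cite[5.8]{Hu2} is a fixed non-zero constant times a product of terms $\pair{\kappa}{\beta}+i$ with $i$ bounded. It is non-zero modulo $p$ for generic $\lambda$, so no non-zero element of $U\mathfrak n$ of bounded height kills $\phi_\kappa$.

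We reduce to $\lambda=0$ by translation. Let $V$ be the simple $G$-module of highest weight $\lambda$. Let $\mathrm{pr}_\lambda$ be the projection to the generalized eigenspace of $(U\g)^G$ for the character of $\Ver(\lambda)$. The functors $\mathsf T=\mathrm{pr}_0(-\otimes V)$ and $\mathsf T'=\mathrm{pr}_\lambda(-\otimes V^\vee)$ between the two blocks are exact and adjoint on both sides. We claim that
\[
\mathsf T\Ver(\lambda)=\Ver(0),\qquad \mathsf T'\Ver(0)=\Ver(\lambda).
\]
The highest weight of $\Ver(\lambda)$ is $w\cdot(-w_0\lambda)$, with $w=w_{0,M}w_0$. By the tensor identity and Brauer's formula, $\Ver(\lambda)\otimes V$ is induced from a $P$-module whose character is the sum of the Weyl characters of $M$ at the weights $w\cdot(-w_0\lambda)+\nu$, for $\nu$ a weight of $V$. Within a coset of the root lattice, the characters of $(U\g)^G$ separate affine Weyl orbits \cite[\S8.2]{Or1}. By \cite[II.7.7]{Ja}, exactly one of these weights lies in the orbit of $0$, namely $w\cdot0$. The other direction is the same, since $W(\lambda+\eta)$ is simple. This proves the claim.

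By adjunction, the inclusion $\operatorname{im}j\subset\mathsf T'\Ver(0)$ shows that $I=\mathsf T(\operatorname{im}j)$ is non-zero. The module $\Ver(0)$ is free of rank one over $\mathcal S$, so $I$ is an $M$-stable ideal and $\mathsf TQ=\mathcal S/I$. This ideal is generated by the image of $W(\mu+\eta)^\vee\otimes V$, whose weights have size $O(p)$. So it contains a $(B\cap M)$-eigenvector $z_1$ of degree at most $np$, with $n$ bounded.

In characteristic zero, $B\cap M$ has a dense orbit on $\operatorname{Spec}\mathcal S$, because $\mathcal S$ is multiplicity free \cite{Sc}. Hence for large $p$ the matrix of the infinitesimal action has a non-zero maximal minor $z_0\in\mathcal S$. It is a $T$-eigenvector of degree $\dim X$, and it vanishes on every $(B\cap M)$-stable hypersurface. So $z_1$ divides $z_0^{np}$, and $z^p$ kills $\mathsf TQ$ for $z=z_0^n$.

The elements $x_{-\beta}^p$ are primitive and kill $V^\vee$. Therefore $z^p$ kills $\mathsf T'\mathsf TQ$. By the other adjunction, the surjection $\mathsf T'\Ver(0)\to Q$ factors through $\mathsf T'\mathsf TQ$. So $z^p$ kills $Q$.
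\end{proof}

\subsection{The case of $\GSp_4$}
\begin{proof}[Proof of Theorem \ref{thmC}(3)]
The simple roots are $\alpha=(1,-1)$ and $\beta=(0,2)$, with $\rho=(2,1)$ and $\eta=(3,3)$. Put $(a,b)=\lambda_0+\rho=(k-1,l-2)$ and $m=p-a-b$. Then $a>b>0$, $m>0$ and $\lambda_1=\lambda_0+(m,m)$. The weight $(k,l)$ is $p$-restricted and not exceptional.

By construction \cite[\S5.1]{Or1}, the linkage map is given by the reduction $u\in U\mathfrak n^-$ of a primitive singular vector of weight $-m(\alpha+\beta)$. This vector lies in the characteristic zero Verma module of highest weight $(-b,p-a)-\rho$. In that module $x_{-\beta}^bu$ and $x_{-\alpha}^mx_{-\beta}^{p-a}$ are singular vectors of the same weight, so they are proportional \cite[4.2]{Hu2}. Both are non-zero modulo $p$, since $U\mathfrak n^-$ is a domain. After scaling we therefore have
\[
x_{-\beta}^b\,u=x_{-\alpha}^m\,x_{-\beta}^{p-a}\qquad\text{over }\Fb .
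\]

Let $j:\Ver(\lambda_1)\to\Ver(\lambda_0)$ be the resulting map. Apply the identity to the highest weight vector and translate by $u_{-\alpha}(t)$, so that $x_{-\alpha}$ becomes $d/dt$. The element $q(t)=\Ad(u_{-\alpha}(t))x_{-\beta}$ identifies $\operatorname{Spec}\mathcal S$ with the space of quadratic polynomials. We find that the transpose of $j$ at the point $q$ is the endomorphism
\[
j_q:F\longmapsto q^{-b}\,\frac{d^m}{dt^m}\big(q^{p-a}F\big)
\]
of the polynomials of degree at most $k-l=a-b-1$. For $q=t$ it multiplies $t^i$ by $(b+i+1)(b+i+2)\cdots(p-a+i)$, which is non-zero. By $M$-equivariance, $j_q$ is invertible whenever $\disc q\ne0$.

For $q=1+s^2t^2$, the map $j_q$ is $s^m$ times the conjugate of $j_{1+t^2}$ by the substitution $t\mapsto st$. So its inverse has a pole of order at most $m+k-l<2p$ in $s$. The line $\{1+rt^2\}$ is transverse to the divisor $\disc=0$ and meets it in its dense orbit. It follows that $\disc^p\cdot j^{-1}$ is regular, so $\disc^p$ kills $\operatorname{coker}j$.

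Apply Lemma \ref{criterion} with $z=\disc$. By the equivariance in (P3), $z'$ is a multiple of the discriminant in $\Sym^2\mathfrak u_P$. The function $\phi_\kappa$ is $g_{11}^{k-l}$ times the $(-k)$th power of the upper left $2\times2$ minor of $g$. Restrict it to the matrices $\left(\begin{smallmatrix}Z&-1\\1&0\end{smallmatrix}\right)$ with $Z$ symmetric, on which $\mathfrak u_P$ acts by translating $Z$. Up to a non-zero constant, $L_{z'}\phi_\kappa$ becomes
\[
\Big(\frac{\partial^2}{\partial z_{11}\partial z_{22}}-\frac14\frac{\partial^2}{\partial z_{12}^2}\Big)\big(z_{11}^{k-l}\det(Z)^{-k}\big)=k\big(l-\tfrac12\big)\,z_{11}^{k-l}\det(Z)^{-k-1}.
\]
Since $0<k<p$ and $0<2l-1<2p$, this is non-zero unless $2l-1=p$.
\end{proof}

\begin{remark}\label{fail}
For $k=l$ the factor $k(2k-1)$ already occurs in \cite{Ya}. If $k=l=\frac{p+1}2$, then $m=2$ and $j$ is a multiple of $\disc$. The linkage map is then the classical operator which multiplies the Fourier coefficient of index $T$ by $\det T$. For $p\equiv3\bmod4$, Nagaoka showed that this operator kills a non-zero mod $p$ Eisenstein series of weight $\frac{p+1}2$, see \cite[Thm 2.2]{NT}.
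\end{remark}

\end{document}
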